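\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\par\medskip\emph{Step #1.}}

\begin{document}

\title{\bf A short proof of logarithmic decay for hyperbolic equations
with arbitrary boundary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
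\maketitle

\begin{abstract}
\noindent
We give an elementary proof that damping on an arbitrary open part of a
Neumann boundary makes waves decay logarithmically. One Rellich identity
provides both the Carleman estimate and the bound for its boundary term,
and the weights are explicit. The decay follows from the resulting
resolvent estimate by Plancherel's theorem. The proof needs only Lipschitz
coefficients, a $C^{1,1}$ boundary and a bounded damping.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. Primary 35L05;
Secondary 35B40, 93D15.

\medskip
\noindent{\bf Key Words}. Logarithmic decay, boundary damping, Rellich
identity, Carleman estimate, resolvent estimate.

\section{Introduction and main result}

Let $\Om$ be a bounded connected open subset of $\R^n$ with $C^{1,1}$
boundary and outer unit normal $\nu$. Let $G=(a^{jk})$ be a real symmetric
matrix with Lipschitz entries on $\oO$, such that $G\ge\beta I$ for some
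$\beta>0$. We write
\[
\cP u=\dv(G\n u),\qquad \partial_Gu=G\n u\cdot\nu,\qquad
Q(\xi)=G\xi\cdot\overline{\xi}.
\]
The norm of $L^2(\Om)$ is denoted by $\|\cdot\|$. The letters $c,C$ stand
for positive constants whose values may change at each occurrence.

Let $a\in L^\infty(\pO)$ be nonnegative. We suppose that there are a
nonempty relatively open set $\Gamma\subset\pO$ and a constant $a_0$ with
\begin{equation}\label{damp}
a\ge a_0>0\quad\text{a.e. on }\Gamma .
\end{equation}
Every continuous $a\ge0$ other than $0$ has this property. Our subject is
the system
\begin{equation}\label{wave}
\begin{cases}
u_{tt}-\cP u=0&\text{in }\R^+\times\Om,\\
\partial_Gu+a(x)u_t=0&\text{on }\R^+\times\pO,\\
(u(0),u_t(0))=(u^0,u^1)&\text{in }\Om.
\end{cases}
\end{equation}
The set $\Gamma$ need not satisfy the geometric control condition of
\cite{BLR}, so exponential decay may fail. Lebeau and Robbiano \cite{LR}
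proved logarithmic decay in the smooth setting. Fu \cite{Fu08,Fu09} treated
$\pO$ and $G$ of class $C^2$ and $a$ of class $C^1$.

On $H=H^1(\Om)\times L^2(\Om)$ define $A(u^0,u^1)=(u^1,\cP u^0)$. Its
domain $D(A)$, which carries the graph norm, consists of the pairs
$U=(u^0,u^1)\in H$ with $AU\in H$ and $\partial_Gu^0+au^1=0$ in the weak
sense:
\begin{equation}\label{green}
\int_\Om\big(\cP u^0\,\overline w+G\n u^0\cdot\n\overline w\big)\,dx
+\int_\pO au^1\overline w\,dS=0,\qquad\forall\,w\in H^1(\Om).
\end{equation}
The operator $A$ generates a $C_0$-semigroup (see Section \ref{s2}). The
state $\bfe=(1,0)$ is stationary, and the functional
\[
m(U)=\Big(\int_\pO a\,dS\Big)^{-1}
\Big(\int_\Om u^1\,dx+\int_\pO au^0\,dS\Big)
\]
is conserved. We shall prove the following.

\begin{theorem}\label{t1}
There is a constant $C>0$ such that, for every $U\in D(A)$, the solution
$(u,u_t)=e^{tA}U\in C([0,\infty);D(A))\cap C^1([0,\infty);H)$ of
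\eqref{wave} obeys
\begin{equation}\label{decay}
\|e^{tA}U-m(U)\bfe\|_H\le\frac{C}{\ln(2+t)}\,\|U\|_{D(A)},
\qquad\forall\,t\ge0.
\end{equation}
In particular, $\|\n u(t)\|$ and $\|u_t(t)\|$ satisfy the same bound.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{Fu08}, under weaker regularity assumptions and
with two necessary corrections. First, the term $m(U)\bfe$ is omitted
there. It cannot be dropped, as $U=\bfe$ shows, and by \eqref{decay} the
estimate without it holds exactly when $m(U)=0$. Second, one has to take
$t\ge0$, because $A$ need not generate a group: for $n=1$ and $G=a=1$,
every solution is constant after a finite time.
\end{remark}

As usual, the decay comes from a resolvent estimate. The one below is the
conclusion of \cite[Theorem 1.2]{Fu08}.

\begin{theorem}\label{t2}
For some constant $C>0$ the following hold.

{\rm i)} Every nonzero $\lambda\in\Sp(A)$ has
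$\re\lambda<-e^{-C|\im\lambda|}/C$.

{\rm ii)} $\|(A-\lambda)^{-1}\|_{\mathcal L(H)}\le Ce^{C|\im\lambda|}$
whenever $|\lambda|>1$ and $-e^{-C|\im\lambda|}/C\le\re\lambda\le0$.
\end{theorem}

The main difficulty is the undamped part of the boundary, where a Carleman
estimate produces the tangential gradient with the wrong sign. The known
remedies include microlocal analysis at the boundary \cite{LR,CR}, adding
two estimates with weights built on $\psi$ and $-\psi$ \cite{FI}, and
reflection across the boundary. We use none of them. We first show that a
function which violates the desired estimate is negligible inside $\Om$.
We then take a weight which equals $1$ on $\pO$ and is at least $1$ in
$\Om$. The bad term is now exactly the flux in the \emph{unweighted}
Rellich identity. At frequency $\tau$ it is therefore at most of order
$(1+\tau^2)\|u\|^2$, while the Carleman estimate controls $s^2\|u\|^2$ with
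$s\gg1+|\tau|$.

The other parts of the proof are shortened too. The Carleman estimate is
the same Rellich identity multiplied by $e^{-\mu\psi}$, so the pointwise
weighted identity used in \cite{Fu08} is not needed. The function $\psi$ is
either $r^2-|x-y|^2$ or a defining function of $\Om$, so no Morse function
has to be constructed and no critical points have to be moved. We add no
extra variable, and a few lines of Fourier analysis replace the decay
theorems of \cite{B,BD}. Apart from basic facts on Sobolev spaces and
semigroups, we quote only $H^2$ regularity for the Neumann problem.

Several ingredients come from earlier work. The identity goes back to
Rellich \cite{R}, and one of this kind is already applied to the boundary
gradient in \cite[Section 3]{Fu08}. Our point is to apply it where the
weight is smallest, so that nothing exponential is lost. Convexified
weights are classical \cite{H}, as is propagation of smallness from ball to
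ball (see \cite{LR}). Our derivation of the Carleman estimate is a vector
field form of the weighted energy method of Cardoso and Vodev \cite{CV} and
Datchev \cite{D}. Working at a fixed frequency follows \cite{B}. The
estimate closest in form to Theorem \ref{car} that we know is
\cite[Lemma 3.2]{FLZ}, for constant coefficients and $C^4$ weights. The
time cut-off in Section \ref{s5} is adapted from \cite{BZ,W,HS}. For deeper
results at low regularity, which allow measurable sets, see \cite{BM} on
interior damping and \cite{CLL} on boundary spectral inequalities.

Section \ref{s2} sets up the semigroup and the Rellich identity. Section
\ref{s3} contains the Carleman estimate and the core of the argument.
Theorems \ref{t2} and \ref{t1} are deduced in Sections \ref{s4} and
\ref{s5}.

\section{Some preliminaries}\label{s2}

We first split off the stationary states. Put $H_0=\ker m$, so that
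$H=H_0\oplus\mathbb C\bfe$. Let $A_0$ be the restriction of $A$ to
$D(A)\cap H_0$, and set
\[
\|U\|_E^2=\int_\Om\big(Q(\n u^0)+|u^1|^2\big)\,dx .
\]

\begin{lemma}\label{semi}
On $H_0$ the norms $\|\cdot\|_E$ and $\|\cdot\|_H$ are equivalent. The
operator $A_0$ generates a contraction semigroup on $(H_0,\|\cdot\|_E)$,
and
\begin{equation}\label{diss}
\re(AU,U)_E=-\int_\pO a|u^1|^2\,dS,\qquad\forall\,U\in D(A_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $U\in H_0$ and let $b$ be the mean of $u^0$ over $\Om$. Poincar\'e's
inequality gives $\|U-b\bfe\|_H\le C\|U\|_E$, hence also
$|b|=|m(U-b\bfe)|\le C\|U\|_E$. So the norms are equivalent. Taking $w=1$
in \eqref{green} shows that $A$ maps into $H_0$, and taking $w=u^1$ gives
\eqref{diss}. Given $F=(f^0,f^1)\in H_0$, the Lax--Milgram theorem provides
$u^0\in H^1(\Om)$ with
\[
\int_\Om\big(G\n u^0\cdot\n\overline w+(u^0-f^0-f^1)\overline w\big)\,dx
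+\int_\pO a(u^0-f^0)\overline w\,dS=0,\qquad\forall\,w\in H^1(\Om).
\]
Then $U=(u^0,u^0-f^0)$ lies in $D(A)$ and $U=AU+F\in H_0$. Thus $I-A_0$ is
onto, and the Lumer--Phillips theorem applies.
\end{proof}

Since $A\bfe=0$, it follows that $A$ generates the semigroup
\begin{equation}\label{split}
e^{tA}U=m(U)\bfe+e^{tA_0}\big(U-m(U)\bfe\big).
\end{equation}

Next, put $\cD=\{u\in H^2(\Om);\ \partial_Gu=0\text{ on }\pO\}$. We recall
the regularity theorem for $C^{1,1}$ domains and Lipschitz coefficients
\cite[Chapter 2]{G}: if $u\in H^1(\Om)$, $\cP u\in L^2(\Om)$ and
$\partial_Gu=0$ weakly, then $u\in\cD$ and
\begin{equation}\label{reg}
\|u\|_{H^2(\Om)}\le C\big(\|\cP u\|+\|u\|\big).
\end{equation}

The last preliminary is Rellich's identity.

\begin{lemma}\label{rel}
Let $\psi\in C^{1,1}(\oO)$, $q\in C^{0,1}(\oO)$ and $v\in H^2(\Om)$ be real
valued. Set $Y=G\n\psi$ and
\[
J(v,q)=2(Y\cdot\n v)\,G\n v+\big(qv^2-Q(\n v)\big)Y .
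\]
Then, almost everywhere in $\Om$,
\begin{equation}\label{rellich}
\dv J(v,q)=2(Y\cdot\n v)(\cP v+qv)+\dv(qY)\,v^2+\cR,
\qquad|\cR|\le C_0Q(\n v),
\end{equation}
where $C_0$ depends only on $G$ and $\psi$.
\end{lemma}

\begin{proof}
Apply the product rule. The two terms
$\pm2\sum a^{jk}Y^l\,\partial_jv\,\partial_k\partial_lv$ cancel, and we are
left with \eqref{rellich}, where
\[
\cR=2\sum_{j,k,l}a^{jk}(\partial_kY^l)\,\partial_jv\,\partial_lv
-\sum_{j,k}\dv(a^{jk}Y)\,\partial_jv\,\partial_kv .\qedhere
\]
\end{proof}

Each term of $J$ is a Lipschitz function times a product of two $H^1$
functions. The divergence theorem therefore applies to $J$ and to its
Lipschitz multiples.

\section{Global Carleman estimate for the Helmholtz equation with Neumann
condition}\label{s3}

In the following estimate the boundary term is kept exactly, and no
boundary condition is imposed on $\psi$.

\begin{theorem}\label{car}
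Let $\psi\in C^{1,1}(\oO;\R)$, and let $\omega\subset\R^n$ be an open set
containing all zeros of $\n\psi$ in $\oO$. There are constants $\mu,c,C>0$
with the following property. For $\tau\in\R$ and $s\ge C(1+|\tau|)$, put
\[
\phi=\frac{e^{\mu\psi}-1}{\mu},\qquad\theta=e^{s\phi},\qquad
\gamma=se^{\mu\psi},\qquad h=Q(\n\psi).
\]
Then every real $u\in\cD$ satisfies, with $f=(\cP+\tau^2)u$,
\begin{equation}\label{carleman}
\begin{split}
c\int_\Om\theta^2\big(|\n u|^2+s^2u^2\big)\,dx
&\le e^{Cs}\big(\|f\|^2+\|u\|_{H^1(\omega\cap\Om)}^2\big)\\
&\quad+\int_\pO e^{-\mu\psi}\theta^2\,\partial_G\psi\,
\big[(2\gamma^2h+\tau^2)u^2-Q(\n u)\big]\,dS .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma \ref{rel} with $v=\theta u$ and $q=\gamma^2h+\tau^2$, and
integrate $\dv(e^{-\mu\psi}J)$ over $\Om$. Write $p=Y\cdot\n v$.

\step{1} Since $\n\theta=\gamma\theta\n\psi$, the equation for $u$ becomes
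\[
\cP v+qv=2\gamma p+\theta f+s(\cP\phi)v .
\]
Moreover $J\cdot\n\psi=2p^2+hqv^2-hQ(\n v)$ and
$Y\cdot\n(\gamma^2)=2\mu\gamma^2h$. Hence \eqref{rellich} gives
\begin{equation}\label{point}
\begin{split}
\dv J-\mu J\cdot\n\psi
&=(4\gamma-2\mu)p^2+2p\big(\theta f+s(\cP\phi)v\big)
+\tau^2(\dv Y-\mu h)v^2\\
&\quad+\mu hQ(\n v)+\cR+\big(\mu h^2+\dv(hY)\big)\gamma^2v^2 .
\end{split}
\end{equation}
On the compact set $\oO\setminus\omega$ the function $h$ has a positive
lower bound. We fix $\mu$ so large that the second line of \eqref{point} is
at least $Q(\n v)+2\gamma^2v^2$ there. From now on $cs\le\gamma\le Cs$. For
large $s$ we have $4\gamma-2\mu\ge\gamma+1$, so by Young's inequality the
right side of the first line is at least $-\theta^2f^2-C(s+\tau^2)v^2$. If
$s/(1+|\tau|)$ is large, then $C(s+\tau^2)\le\gamma^2$, and therefore
\begin{equation}\label{lower}
e^{\mu\psi}\dv(e^{-\mu\psi}J)\ge Q(\n v)+\gamma^2v^2-\theta^2f^2
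-C\,\mathbf 1_\omega\big(Q(\n v)+\gamma^2v^2\big)\quad\text{a.e. in }\Om .
\end{equation}
As $\n v=\theta(\n u+\gamma u\n\psi)$, the quantity $Q(\n v)+\gamma^2v^2$
is comparable to $\theta^2(|\n u|^2+s^2u^2)$, uniformly in $s$.

\step{2} On $\pO$ the condition $\partial_Gu=0$ gives
$\partial_Gv=\theta\gamma u\,\partial_G\psi$. Also
\[
p=\theta(Y\cdot\n u+\gamma hu),\qquad
Q(\n v)=\theta^2\big(Q(\n u)+2\gamma u\,Y\cdot\n u+\gamma^2hu^2\big).
\]
The terms containing $Y\cdot\n u$ cancel in the flux:
\[
J\cdot\nu=2p\,\partial_Gv+\big(qv^2-Q(\n v)\big)\partial_G\psi
=\theta^2\,\partial_G\psi\,\big[(2\gamma^2h+\tau^2)u^2-Q(\n u)\big].
\]
Multiplying \eqref{lower} by $e^{-\mu\psi}$ and integrating, we obtain
\eqref{carleman}.
\end{proof}

We now derive the estimate on which everything else rests.

\begin{theorem}\label{obs}
There is a constant $C>0$ such that, for all $\tau\in\R$ and $u\in\cD$,
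\begin{equation}\label{observ}
\|u\|\le e^{C(1+|\tau|)}\big(\|(\cP+\tau^2)u\|+\|u\|_{L^2(\Gamma)}\big).
\end{equation}
\end{theorem}

\begin{proof}
Since $\cP+\tau^2$ has real coefficients, it is enough to treat real $u$.
We argue by contradiction, in four steps.

\step{1} Suppose that \eqref{observ} fails with $C=N^2$ for each integer
$N\ge1$. Then there are $\tau_N\in\R$ and real $u_N\in\cD$ such that, with
$f_N=(\cP+\tau_N^2)u_N$ and $\sigma_N=N(1+|\tau_N|)$,
\[
\|u_N\|=1,\qquad\|f_N\|+\|u_N\|_{L^2(\Gamma)}\le e^{-N\sigma_N}.
\]
Green's formula and \eqref{reg} yield
\begin{equation}\label{apriori}
\|\n u_N\|^2+\|u_N\|_{H^2(\Om)}\le C(1+\tau_N^2).
\end{equation}
Call a sequence of numbers \emph{negligible} if it is $O(e^{-M\sigma_N})$
as $N\to\infty$, for every fixed $M$. Thus $\|f_N\|$ and
$\|u_N\|_{L^2(\Gamma)}$ are negligible. Let $\cO$ be the union of all open
sets $\omega\subset\R^n$ for which $\|u_N\|_{H^1(\omega\cap\Om)}$ is
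negligible. Trivially $\cO\supset\R^n\setminus\oO$.

\step{2} Let $B=B(y,r)$ be an open ball with $y\in\cO$, and suppose that
\begin{equation}\label{ball}
x\in\Gamma\quad\text{and}\quad G(x)(y-x)\cdot\nu(x)\ge0,
\qquad\forall\,x\in B\cap\pO .
\end{equation}
We claim that $B\subset\cO$.

Apply Theorem \ref{car} to $u_N$ with $\psi=r^2-|x-y|^2$. The only critical
point is $y$, so we may choose $\omega$ with
$\|u_N\|_{H^1(\omega\cap\Om)}$ negligible. Fix $M\ge1$ and take
$s=M\sigma_N$, which is allowed for large $N$. The first term on the right
of \eqref{carleman} tends to $0$. On $B\cap\pO$ we have
$\partial_G\psi\ge0$ by \eqref{ball}, so this part of the boundary
contributes at most $e^{Cs}\|u_N\|_{L^2(\Gamma)}^2$, which also tends to
$0$. On $\pO\setminus B$ we have $\theta\le1$, so by the trace theorem and
\eqref{apriori} this part contributes at most
$Cs^2\|u_N\|_{H^2(\Om)}^2\le Cs^6$.

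On a smaller concentric ball $B'$ we have $\phi\ge\delta>0$, with $\delta$
independent of $M$ and $N$. Hence, for large $N$,
\[
\|u_N\|_{H^1(B'\cap\Om)}^2\le Cs^6e^{-2\delta s}\le Ce^{-\delta M\sigma_N}.
\]
Since $M$ and $B'$ are arbitrary, the claim follows.

\step{3} We show that $\Om\subset\cO$. Pick $x_0\in\Gamma$. As $\pO$ is
$C^{1,1}$, for small $r_0>0$ the closed ball of radius $r_0$ about
$y=x_0+r_0\nu(x_0)$ meets $\oO$ only at $x_0$. Then $y\in\cO$ and
$G(x_0)(y-x_0)\cdot\nu(x_0)\ge\beta r_0>0$. The set $B(y,r)\cap\pO$ shrinks
to $x_0$ as $r\downarrow r_0$, so \eqref{ball} holds for some $r>r_0$. By
Step 2, $x_0\in\cO$, and so the open set $\cO\cap\Om$ is not empty.

This set is also closed in $\Om$. Indeed, let $x\in\Om\cap\overline{\cO}$
and $r=\frac12\operatorname{dist}(x,\pO)$, and choose $y\in\cO$ with
$|x-y|<r$. Then $x\in B(y,r)\subset\Om$, condition \eqref{ball} is vacuous,
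and Step 2 gives $x\in\cO$. Since $\Om$ is connected, $\Om\subset\cO$.

\step{4} It remains to rule out concentration at the boundary. Take
$\psi\in C^{1,1}(\oO)$ with
\[
\psi\ge0\ \text{ in }\Om,\qquad
\psi=0\ \text{ and }\ \partial_G\psi<0\ \text{ on }\pO .
\]
(Write $\Om$ locally as $\{x_n>g(x')\}$ and add up the functions
$x_n-g(x')$, multiplied by nonnegative cut-offs whose sum is positive on
$\pO$.) The zeros of $\n\psi$ form a compact subset of $\Om$. By Step 3 and
a finite covering, they have a neighborhood $\omega$ with
$\|u_N\|_{H^1(\omega\cap\Om)}$ negligible.

Apply Theorem \ref{car} with $s=\sigma_N$. Now $\theta\ge1$ in $\Om$, while
on $\pO$ we have $\theta=e^{-\mu\psi}=1$ and
$2\gamma^2h\,\partial_G\psi\le0$. Thus, for large $N$,
\[
c\,\sigma_N^2\le1+\int_\pO\partial_G\psi\,
\big[\tau_N^2u_N^2-Q(\n u_N)\big]\,dS .
\]
Because $\partial_Gu_N=0$, the integrand is exactly
$J(u_N,\tau_N^2)\cdot\nu$. By \eqref{rellich} and \eqref{apriori}, the
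integral equals
\[
\int_\Om\big[2(Y\cdot\n u_N)f_N+\tau_N^2(\dv Y)u_N^2+\cR\big]\,dx
\le C(1+\tau_N^2).
\]
So $cN^2(1+|\tau_N|)^2\le C(1+\tau_N^2)$, which is false for large $N$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

The essential point is to find $K\ge1$ such that
\begin{equation}\label{res}
\|U\|_E\le Ke^{K|\tau|}\,\|(A-i\tau)U\|_E,
\qquad\forall\,U\in D(A_0),\ \tau\in\R .
\end{equation}

\step{1} Let $F=(f^0,f^1)=(A-i\tau)U\in H_0$, that is,
\[
u^1=i\tau u^0+f^0,\qquad\cP u^0=i\tau u^1+f^1 .
\]
Put $\varepsilon=\|F\|_E+\|F\|_E^{1/2}\|U\|_E^{1/2}$. By \eqref{diss},
$\int_\pO a|u^1|^2\,dS=-\re(F,U)_E\le\varepsilon^2$. With \eqref{damp} this
gives
\begin{equation}\label{trace}
\|au^1\|_{L^2(\pO)}+\|u^1\|_{L^2(\Gamma)}\le C\varepsilon .
\end{equation}
To make the boundary condition homogeneous, let $z\in H^1(\Om)$ solve
\[
\int_\Om\big(z\overline w+G\n z\cdot\n\overline w\big)\,dx
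+\int_\pO au^1\overline w\,dS=0,\qquad\forall\,w\in H^1(\Om).
\]
Then $\cP z=z$ and $\|z\|_{H^1(\Om)}\le C\varepsilon$. Subtracting this
equation from \eqref{green}, we see that $\partial_G(u^0-z)=0$ weakly.
Therefore
\[
u:=i\tau(u^0-z)=u^1-f^0-i\tau z\in\cD,\qquad
(\cP+\tau^2)u=i\tau\big(f^1+i\tau f^0-(1+\tau^2)z\big).
\]
Both $\|u\|_{L^2(\Gamma)}$ and $\|(\cP+\tau^2)u\|$ are at most
$C(1+|\tau|)^3\varepsilon$. Theorem \ref{obs} then bounds $\|u\|$, and
hence $\|u^1\|$, by $Ce^{C|\tau|}\varepsilon$. Taking $w=u^0$ in
\eqref{green} and using \eqref{trace}, we find
\[
\|U\|_E^2=\|u^1\|^2-\int_\Om(i\tau u^1+f^1)\overline{u^0}\,dx
-\int_\pO au^1\overline{u^0}\,dS\le Ce^{C|\tau|}\varepsilon\,\|U\|_E .
\]
So $\|U\|_E\le Ce^{C|\tau|}\varepsilon$, and Young's inequality gives
\eqref{res}.

\step{2} Let $\Sigma$ be the set of $\lambda\in\mathbb C$ with
$|\re\lambda|\le e^{-K|\im\lambda|}/(2K)$. From \eqref{res},
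\[
\|U\|_E\le2Ke^{K|\im\lambda|}\,\|(A_0-\lambda)U\|_E,
\qquad\forall\,U\in D(A_0),\ \lambda\in\Sigma .
\]
Boundary points of $\Sp(A_0)$ are approximate eigenvalues, so none lies in
$\Sigma$. The set $\Sigma$ is connected and meets the half-plane
$\re\lambda>0$, which is free of spectrum by Lemma \ref{semi}. Hence
$\Sigma\cap\Sp(A_0)=\emptyset$, and the last inequality bounds the
resolvent of $A_0$ on $\Sigma$. On the complementary line $\mathbb C\bfe$,
the operator $A-\lambda$ is multiplication by $-\lambda$. Assertions i) and
ii) follow. \qed

\section{Proof of Theorem \ref{t1}}\label{s5}

By \eqref{split} we may assume $U\in D(A_0)$. For every $\Lambda\ge1$,
\begin{equation}\label{all}
\|V\|_E\le Ke^{K\Lambda}\|(A-i\tau)V\|_E+\Lambda^{-1}\|AV\|_E,
\qquad\forall\,V\in D(A_0),\ \tau\in\R .
\end{equation}
This follows from \eqref{res} if $|\tau|\le\Lambda$, and from
$i\tau V=AV-(A-i\tau)V$ otherwise.

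Fix $T>0$ and let $\chi(t)=\sin(\pi t/T)$. Define $W=\chi\,e^{tA}U$ and
$Z=\chi'\,e^{tA}U$ on $[0,T]$, and extend both by zero. Since
$\chi(0)=\chi(T)=0$, we have $W'=AW+Z$ on $\R$. The Fourier transforms in
$t$ thus satisfy $(A-i\tau)\widehat W(\tau)=-\widehat Z(\tau)$. Apply
\eqref{all} to $V=\widehat W(\tau)$ and use Plancherel's theorem in the
Hilbert space $(H_0,\|\cdot\|_E)$:
\[
\|W\|_{L^2(\R;H_0)}\le Ke^{K\Lambda}\|Z\|_{L^2(\R;H_0)}
+\Lambda^{-1}\|AW\|_{L^2(\R;H_0)} .
\]
For $0\le t\le T$, contractivity gives
$\|e^{TA}U\|_E\le\|e^{tA}U\|_E\le\|U\|_E$ and
$\|Ae^{tA}U\|_E\le\|AU\|_E$. Moreover
$\|\chi'\|_{L^2(0,T)}=(\pi/T)\|\chi\|_{L^2(0,T)}$. Dividing by
$\|\chi\|_{L^2(0,T)}$, we arrive at
\[
\|e^{TA}U\|_E\le\frac{\pi Ke^{K\Lambda}}{T}\,\|U\|_E
+\frac1\Lambda\,\|AU\|_E .
\]
For $T\ge e^{2K}$ choose $\Lambda=(\ln T)/(2K)$. The two coefficients
become $\pi K/\sqrt T$ and $2K/\ln T$, which proves \eqref{decay} at time
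$T$. For $T\le e^{2K}$, \eqref{decay} follows from contractivity. \qed

\end{document}
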